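\documentclass[reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{Stable blowup for the cubic wave equation via free waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chatzikaleas and Donninger that the ODE blowup of the focusing cubic wave equation is stable without symmetry assumptions. The proof covers all space dimensions and all Lorentz boosts. A classical Darboux transformation reduces the linear analysis to Taylor's formula for a free wave, and an iteration over scales gives the nonlinear result.
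\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cubic wave equation}

This paper concerns real-valued solutions of
\begin{equation}\label{cubic}
\Box u+u^3=0,\qquad \Box:=-\partial_t^2+\Delta_x,
\end{equation}
on subsets of $\R^{1+d}$. The equation is preserved by translations, by Lorentz boosts, and by the scaling $u\mapsto\lambda u(\lambda t,\lambda x)$.

\subsection{Blowup solutions}

Boosting the spatially constant solution $\sqrt2/(T-t)$ with rapidity $\alpha\in\R^d$ produces the family
\begin{equation}\label{family}
u_{T,\alpha}(t,x)=\frac{\sqrt2}{A_0(\alpha)(T-t)-A(\alpha)\cdot x},
\end{equation}
where $A=(A_1,\dots,A_d)$ and
\[
A_0(\alpha)=\prod_{i=1}^d\cosh\alpha^i,\qquad
A_j(\alpha)=\sinh\alpha^j\prod_{i=j+1}^d\cosh\alpha^i .
\]
We have $A_0^2-|A|^2=1$. The map $A:\R^d\to\R^d$ is a diffeomorphism, as one sees by solving for $\alpha^d,\alpha^{d-1},\dots,\alpha^1$ in this order.

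\subsection{The Cauchy problem}

Write $u[t]=(u(t,\cdot),\partial_tu(t,\cdot))$, and let $\B_r\subset\R^d$ be the open ball of radius $r$ about the origin. We study
\begin{equation}\label{cauchy}
\Box u+u^3=0,\qquad u[0]=(f,g),
\end{equation}
for data close to $u_{T_0,\alpha_0}[0]$. The aim is to find $(T,\alpha)$ near $(T_0,\alpha_0)$ such that $u$ exists in the backward light-cone
\[
C_T:=\{(t,x):0\le t<T,\ |x|\le T-t\}
\]
and is asymptotic to $u_{T,\alpha}$ at its vertex.

\subsection{Related results}

For subconformal powers, the stability of the ODE blowup family is due to Merle and Zaag \cite{MZ15}. Donninger and Sch\"orkhuber developed a spectral approach and treated superconformal powers, without symmetry for $d=3$ \cite{DS16} and for radial data in higher odd dimensions \cite{DS17}. Chatzikaleas and Donninger \cite{CD} proved the theorem considered here, for \eqref{cubic} with $d\in\{5,7,9,11,13\}$.

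The closest later work is that of Ostermann \cite{Ost}. He proves stability of the unboosted solution for all dimensions and powers, and he simplifies the nonlinear argument by replacing modulation with a Lyapunov--Perron argument in all parameters at once. Liu \cite{Liu} observes that stability of the unboosted solution does not directly give stability of its boosts, and he treats these in the superconformal range through a spectral equivalence. Kadar and Li \cite{KL} prove stability of the whole blowup surface, for data of much higher regularity.

The proofs in \cite{CD} and \cite{Ost} rest on the same kind of linear theory. It consists of specially built dissipative inner products, the Lumer--Phillips theorem, a mode analysis by spherical harmonics and hypergeometric functions, Riesz projections, spectral perturbation theory in the boost parameter, and the Gearhart--Pr\"uss theorem. Our proof needs none of these steps. It also needs neither modulation equations nor a topological argument to select the blowup time.

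We use two known ideas instead. The first is the Darboux transformation between $\Box$ and $\Box+n(n+1)t^{-2}$. It is classical in the theory of Huygens' principle, see Lagnese and Stellmacher \cite{LS} and the survey \cite{BV}. Related factorizations are used in blowup theory to remove symmetry eigenvalues from radial spectral equations \cite{Don}, but we are not aware of a stability proof that transforms the linearized evolution itself into the free one. The second idea is to improve an approximation over one fixed ratio of scales and then iterate. This is standard in elliptic regularity theory \cite{Caf} and in the renormalization group method of Bricmont, Kupiainen and Lin \cite{BKL}. Like \cite{Ost}, we work in cones wider than the light-cone.

\section{The main result}

Throughout, $d\ge1$ and $k>\frac d2$ are integers. We put $\cH^m:=H^m\times H^{m-1}$ and
\[
S_r(f,g):=\big(rf(r\,\cdot),\,r^2g(r\,\cdot)\big),\qquad r>0.
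\]

\begin{definition}\label{def}
A function $u:C_T\to\R$ is a \emph{solution of \eqref{cauchy} in $C_T$} if it satisfies \eqref{cubic} in the sense of distributions in the interior of $C_T$, the map $t\mapsto S_{T-t}u[t]$ is continuous from $[0,T)$ to $\cH^k(\B_1)$, and $u[0]=(f,g)$ on $\B_T$. The \emph{blowup time at the origin} $T_{(f,g)}$ is the supremum of all $T$ for which such a solution exists.
\end{definition}

\begin{theorem}\label{main}
Fix $T_0>0$, $\alpha_0\in\R^d$ and $\gamma\in(0,1)$. There are $M\ge1$ and $\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$, and let $(f,g)\in\cH^k(\B_{T_0+\delta})$ satisfy
\[
\big\|(f,g)-u_{T_0,\alpha_0}[0]\big\|_{\cH^k(\B_{T_0+\delta})}\le\frac{\delta}{M}.
\]
Then $T:=T_{(f,g)}$ lies in $[T_0-\delta,T_0+\delta]$, and \eqref{cauchy} has a unique solution $u$ in $C_T$. Moreover, there is $\alpha\in\R^d$ with $|\alpha-\alpha_0|\le\delta$ such that, for all $t\in[0,T)$,
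\begin{align*}
(T-t)^{j-\frac d2+1}\big\|u(t,\cdot)-u_{T,\alpha}(t,\cdot)\big\|_{\dot H^j(\B_{T-t})}&\le\delta(T-t)^\gamma,&&0\le j\le k,\\
(T-t)^{j-\frac d2+2}\big\|\partial_tu(t,\cdot)-\partial_tu_{T,\alpha}(t,\cdot)\big\|_{\dot H^j(\B_{T-t})}&\le\delta(T-t)^\gamma,&&0\le j\le k-1.
\end{align*}
\end{theorem}

\begin{remark}
The main theorem of \cite{CD} is the case $d\in\{5,7,9,11,13\}$, $k=\frac{d+1}2$, $\gamma=\frac12$. For $\alpha_0=0$ and smooth data, the wider range of $d,k,\gamma$ already appears in \cite{Ost}. Our contribution is the proof.
\end{remark}

\begin{remark}\label{unique}
Let $\partial=(\partial_t,\nabla)$. For $z$ with the regularity in Definition \ref{def}, the standard local energy inequality reads
\[
\|\partial z(t)\|_{L^2(\B_{T-t})}\le\|\partial z(0)\|_{L^2(\B_T)}+\int_0^t\|\Box z(s)\|_{L^2(\B_{T-s})}\,ds .
\]
Solutions are bounded on compact subsets of $C_T$ because $k>\frac d2$. Hence the difference $z$ of two solutions satisfies $|\Box z|\lesssim|z|$ on such sets. If the data agree, then $z(t)=\int_0^t\partial_tz$, and Gronwall's lemma gives $z=0$. Thus solutions are unique.

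The same inequality gives uniqueness for the inhomogeneous free wave equation, so the distributional equation in Definition \ref{def} is equivalent to Duhamel's formula. This is the notion of solution in \cite{CD}. There the formula is written for $S_{T-t}u[t]$ in the time variable $\log\frac T{T-t}$, with a profile subtracted and a bounded potential moved into the propagator.
\end{remark}

\begin{remark}
Here is the idea for $\alpha_0=0$ and $T_0=1$. Every solution of the linearized equation $\Box w+6(1-t)^{-2}w=0$ in the light-cone has the form
\[
w=\partial_t^2v+\frac{3}{1-t}\,\partial_tv+\frac{3}{(1-t)^2}\,v,\qquad \Box v=0,
\]
where $v$ has two more derivatives than $w$. In particular, $v$ is $C^2$ up to the vertex $(1,0)$. Its first-order Taylor polynomial there corresponds exactly to an infinitesimal change of $(T,\alpha)$. The Taylor remainder contributes a bounded function, which is smaller than the blowup solution by a factor $1-t$.

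The formula depends on the coefficient $6$ being of the form $n(n+1)$ with $n$ an integer. Unlike the spectral method, it therefore does not extend to arbitrary powers.
\end{remark}

\section{Formulation in scale-invariant norms}

\subsection{Parameters}

We use $a=A(\alpha)$ as the boost parameter. With $\jap a:=\sqrt{1+|a|^2}$, set
\[
\ell_{T,a}(t,x):=\jap a(T-t)-a\cdot x,\qquad U_{T,a}:=\frac{\sqrt2}{\ell_{T,a}},
\]
so that $u_{T,\alpha}=U_{T,A(\alpha)}$. Let $a_0:=A(\alpha_0)$. Since $|a_0|<\jap{a_0}$, we can fix $R\in(1,2]$, $c>0$ and a closed ball $\cA$ of positive radius about $a_0$ such that $\jap a-R^2|a|\ge c$ on $\cA$. Then
\begin{equation}\label{lower}
\ell_{T,a}(t,x)\ge c\,(T-t)\qquad\text{if $a\in\cA$ and $|x|\le R^2(T-t)$.}
\end{equation}
Implicit constants may depend on $d,k,R,c$ and $\cA$, but not on the particular $a\in\cA$.

\subsection{Norms}

For $\bff=(f,g)$ put $\|\bff\|_r:=\|S_r\bff\|_{\cH^k(\B_1)}$. Explicitly,
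\begin{equation}\label{norm}
\|\bff\|_r^2=\sum_{j=0}^kr^{2j+2-d}\|f\|^2_{\dot H^j(\B_r)}+\sum_{j=0}^{k-1}r^{2j+4-d}\|g\|^2_{\dot H^j(\B_r)} .
\end{equation}
For $r=T-t$ these are the weights in Theorem \ref{main}. From \eqref{norm} we read off
\begin{equation}\label{mono}
\|\bff\|_r\le(r'/r)^{d/2}\|\bff\|_{r'}\qquad\text{for } r\le r'.
\end{equation}
The symmetry $u\mapsto\tilde u(t,x):=\lambda u(t_*+\lambda t,\lambda x)$ of \eqref{cubic} satisfies
\begin{equation}\label{scaling}
\|\tilde u[t]\|_r=\|u[t_*+\lambda t]\|_{\lambda r},\qquad U_{T,a}\mapsto U_{(T-t_*)/\lambda,\,a}.
\end{equation}

\subsection{Standard tools}

Define
\[
X^m:=\bigcap_{j=0}^mC^j\big([0,1];H^{m-j}(\R^d)\big),\qquad
Y:=\bigcap_{j=0}^1C^j\big([0,1];H^{k-j}(\R^d)\big),
\]
with their natural norms. Besides the local energy inequality, we use the following textbook facts, see for instance \cite[Chapters 5--7]{Evans} and \cite{Sogge}.

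\begin{enumerate}
\item[(S)] \emph{Sobolev spaces.} The space $H^k(\R^d)$ is an algebra and embeds in the bounded continuous functions. For $0<j<\frac d2$, the space $H^{k-j}(\R^d)$ embeds in $L^{d/j}(\R^d)$. There are extension operators $H^m(\B_r)\to H^m(\R^d)$ whose norms are locally bounded in $r>0$.

\item[(W)] \emph{Linear waves on a unit time interval.} Data in $\cH^m(\R^d)$, $m\ge1$, determine a solution of $\Box v=0$ with $\|v\|_{X^m}\lesssim\|v[0]\|_{\cH^m(\R^d)}$. For $V\in C_c^\infty(\R^{1+d})$ and $F\in C([0,1];H^{k-1}(\R^d))$, the problem $(\Box+V)e=F$, $e[0]=0$, has a unique solution in $Y$. It satisfies $\|e\|_Y\le K\sup_t\|F(t)\|_{H^{k-1}}$, where $K$ depends only on a bound for $\|V\|_{C^k}$.

\item[(E)] \emph{The Dirichlet problem.} For $\beta\in\B_1$ and $m\ge1$, the constant-coefficient elliptic operator $E_\beta:=\Delta-(\beta\cdot\nabla)^2$ is an isomorphism from $H^{m+1}(\B_R)\cap H^1_0(\B_R)$ onto $H^{m-1}(\B_R)$. Since $E_\beta$ is continuous in $\beta$, its inverse is uniformly bounded on compact subsets of $\B_1$.
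\end{enumerate}

\section{The linearized evolution in the backward cone}

In this section we fix $a\in\cA$ and write $\ell:=\ell_{1,a}$ and $\beta:=a/\jap a$. The linearization of \eqref{cubic} at $U_{1,a}$ is
\begin{equation}\label{lin}
\Box w+6\ell^{-2}w=0 .
\end{equation}
Varying the parameters in the direction $(\tau,b)\in\R\times\R^d$ gives the symmetry modes
\begin{equation}\label{modes}
Z_{\tau,b}:=(\tau\partial_T+b\cdot\nabla_a)U_{T,a}\big|_{T=1}
=-\frac{\sqrt2}{\ell^2}\Big(\jap a\tau+(\beta\cdot b)(1-t)-b\cdot x\Big).
\end{equation}
We introduce the operators
\[
N:=\jap a\partial_t-a\cdot\nabla,\qquad D:=N^2+\frac3\ell N+\frac3{\ell^2}.
\]
The goal of this section is the following statement.

\begin{prop}\label{linear}
For every $\bff\in\cH^k(\B_R)$ there are $v\in X^{k+2}$ and $(\tau,b)\in\R\times\R^d$ with
\[
\|v\|_{X^{k+2}}+|\tau|+|b|\lesssim\|\bff\|_R
\]
such that $w:=Dv$ solves \eqref{lin} where $\ell>0$, has data $w[0]=\bff$ on $\B_R$, and satisfies
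\begin{equation}\label{decay}
\big\|w[t]-Z_{\tau,b}[t]\big\|_{R^2(1-t)}\lesssim(1-t)\|\bff\|_R,\qquad 0\le t<1 .
\end{equation}
\end{prop}

\subsection{The Darboux transformation}

On the half-space $\{\ell>0\}$ let
\[
P_n:=\Box+\frac{n(n+1)}{\ell^2},\qquad D_n:=N+\frac n\ell .
\]
Thus $P_0=\Box$, and \eqref{lin} reads $P_2w=0$. Since $\jap a^2-|a|^2=1$, we have $N\ell=-1$ and, for every integer $i$,
\begin{equation}\label{leibniz}
\Box(\ell^iy)=\ell^i\Box y+2i\ell^{i-1}Ny-i(i-1)\ell^{i-2}y .
\end{equation}
The next lemma is the classical identity behind \cite{LS}, written in a boosted frame.

\begin{lemma}\label{darboux}
We have $D=D_2D_1$ and $P_nD_n=D_nP_{n-1}$.
\end{lemma}

\begin{proof}
The first identity follows from $N(\ell^{-1})=\ell^{-2}$. For the second, note that $N$ commutes with $\Box$. By \eqref{leibniz} with $i=-1$, and by $N(\ell^{-2})=2\ell^{-3}$,
\begin{align*}
P_nD_ny&=D_n\Box y+\big(n(n+1)-2n\big)\ell^{-2}Ny+\big(n^2(n+1)-2n\big)\ell^{-3}y,\\
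D_nP_{n-1}y&=D_n\Box y+n(n-1)\ell^{-2}Ny+n(n-1)(n+2)\ell^{-3}y .
\end{align*}
The right-hand sides coincide.
\end{proof}

\subsection{Lifting the initial data}

We show next that $D_n$ attains all Cauchy data, from solutions with one more derivative. Let $X^m_\loc$ consist of the functions $y$ on $\{0\le t\le1,\ \ell>0\}$ such that $\chi y\in X^m$ for all $\chi\in C_c^\infty(\{\ell>0\})$. Then $D_n$ maps $X^{m+1}_\loc$ to $X^m_\loc$.

\begin{lemma}\label{lift}
Fix $n\in\{1,2\}$ and $m\ge1$. For every $\bff\in\cH^m(\B_R)$ there is $\bfg\in\cH^{m+1}(\B_R)$ with $\|\bfg\|_{\cH^{m+1}(\B_R)}\lesssim\|\bff\|_{\cH^m(\B_R)}$ and the following property. If $y\in X^{m+1}_\loc$ solves $P_{n-1}y=0$ and $y[0]=\bfg$ on $\B_R$, then $(D_ny)[0]=\bff$ on $\B_R$.
\end{lemma}

\begin{proof}
For $y\in X^{m+1}_\loc$ put
\[
z:=\ell^{-n}y,\qquad h:=\jap a^{-1}\ell^{-n}D_ny .
\]
Then $Nz=\jap ah$, and \eqref{leibniz} gives $\ell^{-n}P_{n-1}y=\Box z+2n\ell^{-1}Nz$. We also have $\Box=E_\beta-(\partial_t+\beta\cdot\nabla)(\partial_t-\beta\cdot\nabla)$. Therefore $P_{n-1}y=0$ implies
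\begin{equation}\label{system}
h=\partial_tz-\beta\cdot\nabla z,\qquad
\partial_th=E_\beta z-\beta\cdot\nabla h+2n\jap a\ell^{-1}h .
\end{equation}
Near $t=0$ all terms are continuous in $t$ with values in $L^2(\B_R)$, so \eqref{system} holds at $t=0$.

Multiplication by a function $\varphi(t,x)$ acts on Cauchy data by $(f,g)\mapsto(\varphi f,\varphi g+f\partial_t\varphi)$. If $\varphi$ is a power of $\ell$, then by \eqref{lower} this is an automorphism of $\cH^m(\B_R)$ and of $\cH^{m+1}(\B_R)$, with bounds uniform in $a$. Hence the condition $(D_ny)[0]=\bff$ is equivalent to $h[0]=(h_0,h_1)$ for a given pair with $\|(h_0,h_1)\|_{\cH^m(\B_R)}\lesssim\|\bff\|_{\cH^m(\B_R)}$. Likewise, we may specify $\bfg$ by specifying $z[0]=(z_0,z_1)$. Using (E), we choose
\[
z_0:=E_\beta^{-1}\Big(h_1+\beta\cdot\nabla h_0-2n\jap a\,\ell(0,\cdot)^{-1}h_0\Big),\qquad
z_1:=h_0+\beta\cdot\nabla z_0 .
\]
Then $\|(z_0,z_1)\|_{\cH^{m+1}(\B_R)}\lesssim\|\bff\|_{\cH^m(\B_R)}$. On $\B_R$, the first equation in \eqref{system} gives $h(0)=h_0$, and the second then gives $\partial_th(0)=h_1$.
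\end{proof}

\subsection{Symmetry modes and decay in time}

\begin{lemma}\label{affine}
If $p$ is an affine function on $\R^{1+d}$, then $Dp=Z_{\tau,b}$ for some $(\tau,b)$ with $|\tau|+|b|\lesssim|p(1,0)|+|\partial p|$.
\end{lemma}

\begin{proof}
Since $Np$ is constant, $Dp=3\ell^{-2}q$, where $q:=p+\ell Np$ is affine and $Nq=0$. Write $q=q_0+q_1(1-t)-q'\cdot x$. The condition $Nq=0$ says that $q_1=\beta\cdot q'$. In view of \eqref{modes}, we can take $\tau=-3q_0/(\sqrt2\jap a)$ and $b=-3q'/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
We may assume $\|\bff\|_R=1$. Apply Lemma \ref{lift} to $\bff$ with $(n,m)=(2,k)$, and apply it again to the result with $(n,m)=(1,k+1)$. This gives data in $\cH^{k+2}(\B_R)$. Extend them to $\R^d$ and let $v$ be the corresponding free wave, so that $\|v\|_{X^{k+2}}\lesssim1$. By Lemma \ref{darboux}, the function $D_1v$ is annihilated by $P_1$, and $w=D_2D_1v$ solves \eqref{lin}. By Lemma \ref{lift}, $w[0]=\bff$ on $\B_R$.

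The derivatives of $v$ of order at most two belong to $C([0,1];H^k(\R^d))$. Hence $\|v\|_{C^2([0,1]\times\R^d)}\lesssim1$ by (S). Let $p$ be the first-order Taylor polynomial of $v$ at $(1,0)$, and put $\rho:=v-p$. Lemma \ref{affine} gives $Dp=Z_{\tau,b}$ with $|\tau|+|b|\lesssim1$. Thus $w-Z_{\tau,b}=D\rho$.

Write $s:=1-t$. We claim that for all spacetime multi-indices $\mu$ with $|\mu|\le k+2$,
\begin{equation}\label{taylor}
\|\partial^\mu\rho(t)\|_{L^2(\B_{R^2s})}\lesssim s^{\frac d2+2-|\mu|}.
\end{equation}
For $|\mu|\le2$, Taylor's formula gives $|\partial^\mu\rho(t,\cdot)|\lesssim s^{2-|\mu|}$ on $\B_{R^2s}$, which suffices. For $|\mu|=j+2$ with $1\le j\le k$, the function $\partial^\mu\rho(t)=\partial^\mu v(t)$ is bounded in $H^{k-j}(\R^d)$. If $j\ge\frac d2$, then \eqref{taylor} follows because $s\le1$. If $j<\frac d2$, the function is bounded in $L^{d/j}(\R^d)$ by (S), and H\"older's inequality on $\B_{R^2s}$ supplies the factor $s^{d/2-j}$. This proves the claim.

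By \eqref{lower} and the product rule, $\partial^\mu D\rho(t)$ is, on $\B_{R^2s}$, a sum of terms $O(s^{-i})\,\partial^\nu\rho(t)$ with $i\ge0$ and $i+|\nu|=|\mu|+2$. Hence \eqref{taylor} yields
\[
s^{|\mu|+1-\frac d2}\|\partial^\mu D\rho(t)\|_{L^2(\B_{R^2s})}\lesssim s,\qquad|\mu|\le k .
\]
By \eqref{norm}, this implies \eqref{decay}.
\end{proof}

\section{Nonlinear estimates}

We now follow the nonlinear evolution until the distance to the blowup time has shrunk by a fixed factor $\theta$. On this interval nothing is singular, and the nonlinearity causes only a quadratic error. It is essential that the constant $K_0$ below does not depend on $\theta$.

\begin{prop}\label{step}
There is $K_0\ge1$ such that for every $\theta\in(0,\frac14]$ there is $\bar\varepsilon(\theta)>0$ with the following property. Let $a\in\cA$, $t_*<T$ and $\lambda:=T-t_*$. Suppose that $\bff\in\cH^k(\B_{R\lambda})$ satisfies
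\[
\big\|\bff-U_{T,a}[t_*]\big\|_{R\lambda}\le\varepsilon\le\bar\varepsilon(\theta).
\]
Then there are $T'\in\R$ and $a'\in\R^d$ with
\begin{equation}\label{shift}
\lambda^{-1}|T'-T|+|a'-a|\le K_0\varepsilon\le\tfrac12
\end{equation}
and a function $u\in C(I;H^k(\R^d))\cap C^1(I;H^{k-1}(\R^d))$, where $I:=[t_*,T'-\theta\lambda]$, such that $u[t_*]=\bff$ on $\B_{R\lambda}$, $u$ solves \eqref{cubic} in the interior of $\{t\in I,\ |x|\le R(T'-t)\}$, and
\begin{equation}\label{improve}
\big\|u[t]-U_{T',a'}[t]\big\|_{R(T'-t)}\le K_0\,\varepsilon\,\frac{T'-t}{\lambda},\qquad t\in I .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{scaling} we may assume $t_*=0$ and $T=\lambda=1$. We write $\lesssim_\theta$ when a constant may depend on $\theta$, and we take $\varepsilon$ small in terms of $\theta$ throughout.

\smallskip
\noindent\emph{Step 1: The new parameters.}
Apply Proposition \ref{linear} to $\bff-U_{1,a}[0]$ to obtain $w=Dv$ and $(\tau,b)$. Set
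\[
T':=1+\tau,\qquad a':=a+b .
\]
Since $|\tau|+|b|\lesssim\varepsilon$, we have \eqref{shift}. For $t\in I$, the ratio $(1-t)/(T'-t)$ differs from $1$ by at most $|\tau|/\theta$. Hence
\begin{equation}\label{ratio}
R^{-1}\le\frac{1-t}{T'-t}\le R,\qquad t\in I .
\end{equation}
As $R\le2$, the set $\{t\in I,\ |x|\le R(T'-t)\}$ is therefore contained in the compact set
\[
\Gamma:=\{(t,x):0\le t\le1-\tfrac\theta2,\ |x|\le R^2(1-t)\}.
\]
By \eqref{lower}, $\ell_{1,a}\ge c\theta/2$ on $\Gamma$.

\smallskip
\noindent\emph{Step 2: The solution.}
Choose $\chi\in C_c^\infty(\R^{1+d})$, independent of $a$, such that $\chi=1$ near $\Gamma$ and $\ell_{1,a}\ge c\theta/4$ on the support of $\chi$ for all $a\in\cA$. Put $\widetilde U:=\chi U_{1,a}$ and $\widetilde w:=\chi w$. Then $\|\widetilde U\|_{C^k}\lesssim_\theta1$ and $\|\widetilde w\|_Y\lesssim_\theta\|v\|_{X^{k+2}}\lesssim\varepsilon$. For $e\in Y$, let $\Phi(e)\in Y$ be the solution of
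\[
(\Box+3\widetilde U^2)\Phi(e)=-3\widetilde U(\widetilde w+e)^2-(\widetilde w+e)^3,\qquad\Phi(e)[0]=0 .
\]
If $\|e\|_Y,\|e'\|_Y\le\varepsilon$, then (W) and the algebra property give
\[
\|\Phi(e)\|_Y\lesssim_\theta\varepsilon^2,\qquad
\|\Phi(e)-\Phi(e')\|_Y\lesssim_\theta\varepsilon\|e-e'\|_Y .
\]
So $\Phi$ is a contraction of the closed ball of radius $\varepsilon$ in $Y$, and its fixed point satisfies $\|e\|_Y\lesssim_\theta\varepsilon^2$. Define $u:=\widetilde U+\widetilde w+e$. In the interior of $\Gamma$ we have $\Box\widetilde U=-\widetilde U^3$ and $\Box\widetilde w=-3\widetilde U^2\widetilde w$, and hence $\Box u=-u^3$. Moreover, $u[0]=\bff$ on $\B_R$.

\smallskip
\noindent\emph{Step 3: The estimate.}
On $\Gamma$ we have
\[
u-U_{T',a'}=(w-Z_{\tau,b})+\big(U_{1,a}+Z_{\tau,b}-U_{1+\tau,a+b}\big)+e .
\]
For $0\le\eta\le1$ we have $\ell_{1+\eta\tau,a+\eta b}\ge c\theta/4$ on $\Gamma$. Taylor's formula in the parameters thus shows that the second term has $C^k(\Gamma)$ norm $\lesssim_\theta\varepsilon^2$. The first term is controlled by \eqref{decay}, \eqref{mono} and \eqref{ratio}. Since $\theta\le R(T'-t)\le4$ for $t\in I$, we obtain
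\[
\big\|u[t]-U_{T',a'}[t]\big\|_{R(T'-t)}\le K\varepsilon(T'-t)+K_\theta\varepsilon^2,\qquad t\in I,
\]
where $K$ does not depend on $\theta$. If $K_\theta\varepsilon\le\theta$, the last term is at most $\varepsilon(T'-t)$. This proves \eqref{improve} for any $K_0\ge K+1$.
\end{proof}

\section{Proof of the main theorem}

Fix $\theta\in(0,\frac14]$ so small that
\begin{equation}\label{theta}
K_0\theta\le\theta^\gamma .
\end{equation}
From now on constants may also depend on $\theta$, $\gamma$ and $T_0$. Iterating Proposition \ref{step} gives the following result.

\begin{theorem}\label{iterate}
There are $\varepsilon_*>0$ and $K_1\ge1$ with the following property. Suppose that $\bff\in\cH^k(\B_{RT_0})$ and $\|\bff-U_{T_0,a_0}[0]\|_{RT_0}\le\varepsilon\le\varepsilon_*$. Then there are $T\in(0,RT_0]$ and $a\in\cA$ with $|T-T_0|+|a-a_0|\le K_1\varepsilon$, and a solution $u$ in $C_T$ with data $\bff$, such that
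\begin{equation}\label{final}
\big\|u[t]-U_{T,a}[t]\big\|_{T-t}\le K_1\varepsilon\,(T-t)^\gamma,\qquad0\le t<T .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: The iteration.}
Put $\lambda_n:=\theta^nT_0$ and $\varepsilon_n:=\theta^{\gamma n}\varepsilon$. Starting from $T_0$, $a_0$ and $\bff_0:=\bff$, we construct $T_n\in\R$, $a_n\in\cA$ and $\bff_n\in\cH^k(\B_{R\lambda_n})$ such that
\begin{equation}\label{induction}
\big\|\bff_n-U_{T_n,a_n}[t_n]\big\|_{R\lambda_n}\le\varepsilon_n,\qquad\text{where } t_n:=T_n-\lambda_n .
\end{equation}
For $n=0$ this is the hypothesis. Given \eqref{induction}, apply Proposition \ref{step} at time $t_n$. It yields parameters $T_{n+1},a_{n+1}$ and a function $u_n$ on the time interval $I_n:=[t_n,t_{n+1}]$, with
\begin{gather}
\lambda_n^{-1}|T_{n+1}-T_n|+|a_{n+1}-a_n|\le K_0\varepsilon_n\le\tfrac12,\label{increments}\\
\big\|u_n[t]-U_{T_{n+1},a_{n+1}}[t]\big\|_{R(T_{n+1}-t)}\le K_0\varepsilon_n\frac{T_{n+1}-t}{\lambda_n},\qquad t\in I_n .\label{stage}
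\end{gather}
Let $\bff_{n+1}$ be the restriction of $u_n[t_{n+1}]$ to $\B_{R\lambda_{n+1}}$. At $t=t_{n+1}$ the right-hand side of \eqref{stage} equals $K_0\theta\varepsilon_n$, which is at most $\varepsilon_{n+1}$ by \eqref{theta}. Also $|a_{n+1}-a_0|\le K_0\varepsilon/(1-\theta^\gamma)$, so $a_{n+1}\in\cA$ if $\varepsilon_*$ is small. This closes the induction.

\smallskip
\noindent\emph{Step 2: The limit.}
By \eqref{increments}, the parameters $(T_n,a_n)$ converge to some $(T,a)\in\R\times\cA$, and
\begin{equation}\label{tails}
\lambda_n^{-1}|T-T_n|+|a-a_n|\lesssim\varepsilon_n .
\end{equation}
In particular $|T-T_0|+|a-a_0|\lesssim\varepsilon$, and $0<T\le RT_0$ if $\varepsilon_*$ is small. Furthermore, \eqref{increments} gives $t_{n+1}-t_n\ge\lambda_n/4$, so the times $t_n$ increase from $0$ to $T$.

Let $t\in I_n$. Then $\theta\lambda_n\le T_{n+1}-t\le2\lambda_n$. By \eqref{tails}, if $\varepsilon_*$ is small, the ratio $\sigma:=(T_{n+1}-t)/(T-t)$ satisfies
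\begin{equation}\label{sigma}
|\sigma-1|\lesssim\varepsilon_n,\qquad R^{-1}\le\sigma\le R .
\end{equation}
Hence $\B_{T-t}\subset\B_{R(T_{n+1}-t)}$, and $u_n$ solves \eqref{cubic} in the part of $C_T$ where $t\in I_n$. We define $u:=u_n$ on that part. At time $t_{n+1}$, the Cauchy data of $u_n$ and $u_{n+1}$ agree on $\B_{R\lambda_{n+1}}\supset\B_{T-t_{n+1}}$. Thus \eqref{cubic} holds across these times, and $t\mapsto S_{T-t}u[t]$ is continuous. So $u$ is a solution in $C_T$ with data $\bff$.

\smallskip
\noindent\emph{Step 3: The estimate.}
By \eqref{lower}, the map $(\sigma,a')\mapsto U_{\sigma,a'}[0]\in\cH^k(\B_1)$ is smooth on the compact convex set $[R^{-1},R]\times\cA$, and hence Lipschitz. For $t\in I_n$ we use \eqref{scaling}, and then \eqref{mono}, \eqref{stage}, \eqref{tails} and \eqref{sigma}, to find
\begin{align*}
\big\|u[t]-U_{T,a}[t]\big\|_{T-t}
&\le\big\|u_n[t]-U_{T_{n+1},a_{n+1}}[t]\big\|_{T-t}+\big\|U_{\sigma,a_{n+1}}[0]-U_{1,a}[0]\big\|_1\\
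&\lesssim\varepsilon_n+|\sigma-1|+|a_{n+1}-a|\lesssim\varepsilon_n .
\end{align*}
Finally $T-t\ge\theta\lambda_n/R$, so $\varepsilon_n=\varepsilon(\lambda_n/T_0)^\gamma\lesssim\varepsilon(T-t)^\gamma$. This proves \eqref{final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta_0:=\min\{\varepsilon_*,(R-1)T_0\}$. Extend the perturbation $(f,g)-u_{T_0,\alpha_0}[0]$ from $\B_{T_0+\delta}$ to $\R^d$ by (S), and add $U_{T_0,a_0}[0]$ to it. We obtain $\bff\in\cH^k(\B_{RT_0})$ with $\bff=(f,g)$ on $\B_{T_0+\delta}$ and
\[
\big\|\bff-U_{T_0,a_0}[0]\big\|_{RT_0}\le\varepsilon:=\frac{K_2\delta}{M},
\]
where $K_2\ge1$ is independent of $\delta$ and $M$. Let $L\ge1$ be a Lipschitz constant for $A^{-1}$ on $\cA$, and choose $M:=LK_1K_2$. Then $\varepsilon\le\varepsilon_*$ and $K_1\varepsilon=\delta/L$.

Take $T$, $a$ and $u$ from Theorem \ref{iterate}, and put $\alpha:=A^{-1}(a)$. Then $|T-T_0|\le\delta$ and $|\alpha-\alpha_0|\le\delta$. Since $\B_T\subset\B_{T_0+\delta}$, the function $u$ solves \eqref{cauchy} in $C_T$ with the original data. It is unique by Remark \ref{unique}. The asserted estimates follow from \eqref{final} and \eqref{norm}.

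It remains to show that $T=T_{(f,g)}$. By \eqref{final} and Sobolev embedding,
\[
(T-t)\,u(t,0)\longrightarrow\frac{\sqrt2}{A_0(\alpha)}\qquad\text{as } t\to T,
\]
so $u$ is unbounded on $C_T$. A solution in a cone $C_{T'}$ with $T'>T$ would be bounded on the compact set $\overline{C_T}\subset C_{T'}$, and it would agree with $u$ on $C_T$ by uniqueness. Hence no such solution exists, and $T=T_{(f,g)}$.
\end{proof}

\end{document}
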